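\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\growalg}{\mathsf{G}}
\newcommand{\mcpalg}{\mathsf{M}}
\newcommand{\Fx}{F_{\times}}

\title{Annular SL(3) webs and closed lattice paths via depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmechet, Khovanov, and Zhang showed that the growth and minimal cut path algorithms are inverse bijections between closed paths in the $SL(3)$ weight lattice and non-elliptic annular $SL(3)$ webs. We give a short, self-contained proof. It rests on one lemma, which describes the distance to the puncture around a single face and shows that each growth rule is forced. No comparison of overlapping growth rules, no moves on cut paths, and no results about planar webs are needed.
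\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Web algebras are used to extend $SL(3)$ link homology to tangles. Such an algebra is a sum of state spaces indexed by pairs of non-elliptic webs with a given boundary \cite{MPT}, so its study begins with a classification of these webs. In a disk, non-elliptic webs were introduced by Kuperberg \cite{Kup}. Khovanov and Kuperberg \cite{KK} matched them with closed dominant paths in the weight lattice, using a growth algorithm $\growalg$ in one direction and a minimal cut path algorithm $\mcpalg$ in the other.

Akhmechet, Khovanov, and Zhang \cite{AKZ} defined web algebras in the annulus. Their main result, which shows in particular that these algebras have finite rank, is the following. We prove it as Theorem \ref{thm:bijection}.

\begin{theorem}[{\cite[Theorem 1.1]{AKZ}}]
\label{thm:main}
The growth algorithm and the minimal cut path algorithm are well defined, and they give mutually inverse bijections
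\[
\{\text{closed $SL(3)$ lattice paths based at $0$}\}
\ \underset{\mcpalg}{\overset{\growalg}{\rightleftarrows}}\
\{\text{non-elliptic annular $SL(3)$ webs}\}.
\]
\end{theorem}

The only earlier proof we know is the original one \cite[Sections 3.1--3.5]{AKZ}. There, independence of the order of the growth rules is checked on eighteen pairs of rules, and square faces are excluded by a second case analysis. The map $\mcpalg$ is studied through the regions between minimal cut paths, using \cite[Lemma 6.5]{Kup}. The identity $\growalg\circ\mcpalg=\mathrm{id}$ takes a third and longer case analysis, together with the planar theorem of \cite{KK}.

Our proof looks at one face at a time. The \emph{depth} of a face is its distance from the puncture in the dual graph, and its \emph{floor} consists of the sides across which depth does not increase. Lemma \ref{lem:floor} says that in a non-elliptic web a nonempty floor is an arc of one of eight types. Seven of these types are the seven growth rules. It follows that whenever a rule applies to $\mcpalg(w)$, the piece it draws is already present in $w$. Every run of the growth algorithm therefore just takes $w$ apart. This gives termination, independence of order, and $\growalg\circ\mcpalg=\mathrm{id}$ in one step. The same lemma shows that $\mcpalg$ is well defined. Beyond elementary topology of the disk, everything we use is proved below.

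Several ingredients have appeared before. Lemma \ref{lem:ear exists} is the usual Euler characteristic argument \cite{Kup,AKZ}, and Lemma \ref{lem:some run} streamlines an argument from \cite[Section 3.3]{AKZ}. Reading states as differences of depths goes back to \cite{KK}; see also \cite{PPR,Tym,AKZ}. Independence of the weight of a minimal cut path is proved by other methods in \cite{Kup}, \cite[Theorem 5.1]{FKK}, and \cite{AKZ}. The edge labeling we use for it is essentially the canonical flow of \cite{KK,AKZ}, or the stranding that \cite{BoEtAl} obtains from depth. Lemma \ref{lem:floor} is a version for punctured webs of familiar facts about balls in non-positively curved tessellations \cite{BP,Kel} and systolic complexes \cite{JS}, and the induction proving it is in the spirit of the dismantling of bridged graphs \cite{AF}. Our contribution is to identify floors with growth rules and to derive the whole theorem from this.

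Section \ref{sec:webs} sets up webs, lattice paths, and the growth algorithm, with the conventions of \cite{AKZ}. In Section \ref{sec:depth} we describe floors, construct $\mcpalg$, and prove the theorem.

\section{Annular \texorpdfstring{$SL(3)$}{SL(3)} webs and lattice paths}
\label{sec:webs}

\subsection{Webs in a punctured disk}

The webs in Theorem \ref{thm:main} have all their endpoints on one boundary circle of the annulus. As in \cite{AKZ}, we shrink the other circle to a puncture $\times$ in the interior of a closed disk $\DD$.

\begin{definition}
An \emph{annular $SL(3)$ web}, or simply a \emph{web}, is a finite oriented graph $w\subset\DD\setminus\{\times\}$, with vertexless loops allowed. It meets $\partial\DD$ exactly in its univalent vertices, called \emph{boundary points}, and each other vertex is a trivalent source or sink. Webs are considered up to isotopy of $\DD$ fixing $\partial\DD$ and $\times$.

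A \emph{face} is a component of $\DD\setminus w$, and $\Fx$ is the face containing $\times$. A face is \emph{inner} if it misses $\partial\DD$. An inner face is \emph{elliptic} if its boundary is a single vertexless loop, or if it is a bigon or a square other than $\Fx$. A web with no elliptic face is \emph{non-elliptic}.
\end{definition}

The edges and the trivalent vertices on the boundary of a face are its \emph{sides} and \emph{corners}. An arc of $\partial\DD$ between consecutive boundary points is a \emph{gap}; gaps do not count as sides. We draw $\partial\DD$ above the web, so that clockwise means from left to right.

When a path crosses an edge, the crossing has sign $+$ if the edge points to the left of the path, and sign $-$ otherwise. The sign of a boundary point is that of the crossing made by walking clockwise along $\partial\DD$, so it is $+$ when the edge points towards $\partial\DD$. Sources and sinks alternate along any path in $w$. Hence cycles have even length, and two boundary points joined by an arc of $m$ edges have the same sign exactly when $m$ is even.

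\begin{lemma}
\label{lem:potential}
Assign an element of an abelian group to each of the two ways of crossing each edge of $w$. Suppose that opposite crossings have opposite values, and that the values along a small circle around any trivalent vertex sum to zero. Then these values are the increments of a function on faces which vanishes at $\Fx$.
\end{lemma}

\begin{proof}
The sum of the values along a path is unchanged by homotopy relative to the endpoints, and $\DD$ is simply connected.
\end{proof}

The three crossings around a vertex have the same sign, so the lemma applies to the signs $\pm1\in\Z/3$. In particular, the two faces along an edge are always distinct. The closure of a face is therefore a compact surface, bounded by disjoint circles.

\begin{definition}
An \emph{ear} is a face $F\neq\Fx$ which is a disk bounded by one gap and $m\leq3$ sides. Its \emph{shape} is $U$, $Y$, or $H$ for $m=1,2,3$, respectively. We write $e_1,\dots,e_m$ for its sides from left to right, $A_i$ for the face across $e_i$, and $f_i$ for the third edge at the corner between $e_i$ and $e_{i+1}$. See Figure \ref{fig:ears}. We allow $A_1=A_3$ and $f_1=f_2$.

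Cutting a thin neighborhood of the closure of $F$ out of $\DD$ leaves a web $w\setminus F$ in a smaller punctured disk. Its new boundary points are $p_i\in f_i$ for $1\le i<m$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9, every node/.style={font=\small}]
  \draw[red] (-.8,0)--(2.8,0);
  \draw (0,0) arc (180:360:1);
  \node at (1,-.45) {$F$};
  \node at (2.15,-.6) {$e_1$};
  \node at (1,-1.7) {$A_1$};
\begin{scope}[shift={(5,0)}]
  \draw[red] (-.8,0)--(2.8,0);
  \draw (0,0)--(1,-1)--(2,0);
  \draw (1,-1)--(1,-2);
  \node at (1,-.4) {$F$};
  \node at (.15,-.6) {$e_1$};
  \node at (1.9,-.6) {$e_2$};
  \node[below] at (1,-2) {$f_1$};
  \node at (0,-1.7) {$A_1$};
  \node at (2,-1.7) {$A_2$};
\end{scope}
\begin{scope}[shift={(10,0)}]
  \draw[red] (-.8,0)--(2.8,0);
  \draw (0,0)--(0,-2);
  \draw (2,0)--(2,-2);
  \draw (0,-1)--(2,-1);
  \node at (1,-.45) {$F$};
  \node[left] at (0,-.5) {$e_1$};
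  \node at (1,-1.22) {$e_2$};
  \node[right] at (2,-.5) {$e_3$};
  \node[below] at (0,-2) {$f_1$};
  \node[below] at (2,-2) {$f_2$};
  \node at (-.7,-1.7) {$A_1$};
  \node at (1,-1.85) {$A_2$};
  \node at (2.7,-1.7) {$A_3$};
\end{scope}
\end{tikzpicture}
\caption{Ears of shapes $U$, $Y$, and $H$. The top line is part of $\partial\DD$.}
\label{fig:ears}
\end{figure}

\begin{lemma}
\label{lem:ear exists}
Every nonempty non-elliptic web has an ear.
\end{lemma}

\begin{proof}
Let $w$ have $v$ trivalent vertices and $n$ boundary points. Apart from circles, $w\cup\partial\DD$ is a trivalent graph with $v+n$ vertices, so its Euler characteristic is $-(v+n)/2$. If the face $F$ has $c(F)$ corners and $g(F)$ gaps, then
\[
\sum_F\bigl(6\chi(F)-c(F)-3g(F)\bigr)=6\sum_F\chi(F)-3v-3n=6\chi(\DD)=6 .
\]
No face is a disk without corners or gaps, since such a face would be all of $\DD$ or be bounded by a vertexless loop. So every term is less than $6$, and some face $F\neq\Fx$ has a positive term. This face is a disk with $c(F)+3g(F)<6$. It is not elliptic, so $g(F)=1$ and $c(F)\leq2$.
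\end{proof}

\subsection{Signs, states, and lattice paths}

Let $\Lambda=\Z\mu^+\oplus\Z\mu^-$ be the weight lattice of $SL(3)$, where $\mu^\pm$ are the fundamental weights. For a sign $s$, the fundamental representation $V^s$ has three weights, indexed by the \emph{states} $1,0,-1$:
\[
\mu(s,1)=\mu^s,\qquad \mu(s,0)=\mu^{-s}-\mu^s,\qquad \mu(s,-1)=-\mu^{-s}.
\]
The two coordinates of $\mu(s,j)$ add up to $j$, and
\begin{equation}
\label{eq:weights}
\mu(-s,-j)=-\mu(s,j),\qquad \mu(s,1)+\mu(s,0)+\mu(s,-1)=0 .
\end{equation}

\begin{definition}
A sign string $S=(s_1,\dots,s_n)$ and a state string $J=(j_1,\dots,j_n)$ encode the \emph{lattice path} which starts at $0$ and has steps $\mu(s_1,j_1),\dots,\mu(s_n,j_n)$. The pair $(S,J)$ is \emph{admissible} if this path is closed.
\end{definition}

We view $(S,J)$ as a labeling of $n$ points of $\partial\DD$, numbered clockwise from a basepoint $*$. Admissibility of a labeling does not depend on the basepoint.

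\subsection{Growth algorithm}

Table \ref{table:rules} lists the growth rules of \cite{KK,AKZ}. A rule applies at a gap whose left and right ends have the given signs and top states; the gap containing $*$ is allowed. The rule draws an ear at this gap, whose shape is the letter in the rule's name, and cuts it off. The new boundary points receive the bottom states. Their signs are forced by the orientations: a $Y$ turns $(s,s)$ into $(-s)$, and an $H$ turns $(s,-s)$ into $(-s,s)$. Since an ear avoids the puncture, its gap and shape determine it up to isotopy.

A \emph{run} of the growth algorithm applies rules, in any order, for as long as one is available. If it ends at the empty pair, its output is the web made of the pieces drawn.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c||c|}
\hline
rule & top signs & top states & bottom states & $(t_1,\dots,t_m)$\\
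\hline
$U_0$    & opposite & $(1,-1)$ & none     & $(-1)$\\
$Y_1$    & equal    & $(1,0)$  & $(1)$    & $(-1,0)$\\
$Y_0$    & equal    & $(1,-1)$ & $(0)$    & $(-1,-1)$\\
$Y_{-1}$ & equal    & $(0,-1)$ & $(-1)$   & $(0,-1)$\\
$H_1$    & opposite & $(1,0)$  & $(0,1)$  & $(-1,-1,0)$\\
$H_0$    & opposite & $(0,0)$  & $(-1,1)$ & $(0,-1,0)$\\
$H_{-1}$ & opposite & $(0,-1)$ & $(-1,0)$ & $(0,-1,-1)$\\
\hline
\end{tabular}
\medskip
\caption{The seven growth rules.}
\label{table:rules}
\end{table}

We have added a last column to the table for use in Section \ref{sec:bijection}. In each row, the top signs are equal exactly when $m$ is even, and
\begin{equation}
\label{eq:top and bottom}
\text{top states}=(-t_1,\,t_m),\qquad
\text{bottom states}=(t_2-t_1,\,\dots,\,t_m-t_{m-1}).
\end{equation}

\begin{lemma}
\label{lem:some run}
Growth rules preserve admissibility, and every admissible pair is reduced to the empty pair by some sequence of rules.
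\end{lemma}

\begin{proof}
The rules $H_{\pm1}$ exchange two steps of the path. By \eqref{eq:weights}, the rule $U_0$ deletes two opposite steps, $H_0$ replaces two opposite steps by two opposite steps, and each $Y$ rule replaces two steps by their sum. This proves the first claim.

For the second, it suffices to shorten a nonempty admissible pair. Its states sum to zero. If they are not all zero, then $J$, read cyclically, contains a block $1,0,\dots,0,-1$, possibly with no zeros. Some rule applies to the first two entries of the block. Either it shortens the pair, or it is $H_1$ and leaves a block with one zero fewer, in which case we repeat. If all states are zero, then both signs occur, since $\mu(s,0)\neq0$. So $H_0$ applies somewhere and leads to the previous case.
\end{proof}

\section{Depth and the bijection}
\label{sec:depth}

\subsection{Depth and floors}

A \emph{cut path} starts at $\times$, ends in a face, avoids the vertices of $w$, and is transverse to the edges. It is \emph{minimal} if it has the fewest crossings among cut paths with its endpoint.

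\begin{definition}
The \emph{depth} $d(F)$ of a face $F$ is the number of crossings of a minimal cut path ending in $F$. If a side of $F$ separates it from the face $A$, then its \emph{slope}, as a side of $F$, is $d(A)-d(F)\in\{-1,0,1\}$. The \emph{floor} of $F$ is the union of its sides of slope $-1$ or $0$. The \emph{profile} of an ear is the sequence $(t_1,\dots,t_m)$ of slopes of its sides $e_1,\dots,e_m$.
\end{definition}

The floor of $\Fx$ is empty, and every other face has a side of slope $-1$. The slopes of two sides meeting at a corner differ by at most one, because the faces across them are adjacent.

\begin{lemma}
\label{lem:remove ear}
Let $F$ be an ear of a web $w$. The faces of $w\setminus F$ correspond to the faces of $w$ other than $F$, with the same topological types and the same depths. The two webs have the same inner faces, except that for $m=3$ the face $A_2$ may be inner in $w$ only. In particular, if $w$ is non-elliptic then so is $w\setminus F$.
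\end{lemma}

\begin{proof}
Cutting off $F$ changes the other faces only by trimming a strip from $A_i$ along $e_i$, and $A_1$ and $A_m$ already meet $\partial\DD$. This gives everything except the claim on depths. A cut path which enters $F$ through $e_i$ and leaves through $e_k$ makes two crossings there. It can go around $F$ instead, with $|i-k|\leq2$ crossings.
\end{proof}

The following is the main step.

\begin{lemma}
\label{lem:floor}
In a non-elliptic web every face is a disk. The floor of each face other than $\Fx$ is an arc, and the slopes along it are, in order: at most one $0$, then one or two $-1$'s, then at most one $0$.
\end{lemma}

\begin{proof}
We use induction on the number of faces, starting from the empty web. Let $w$ be nonempty, choose an ear $F$ by Lemma \ref{lem:ear exists}, and let $(t_1,\dots,t_m)$ be its profile. By Lemma \ref{lem:remove ear}, the statement holds for $w'=w\setminus F$, and all faces of $w$ are disks. On passing from $w'$ to $w$, old sides keep their slopes, and $A_i$ gains the side $e_i$, of slope $-t_i$. Note that a boundary point lying on a floor must be an end of that floor.

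Because $w$ is non-elliptic, we have:
\begin{itemize}
\item[$(\dagger)$] If $m=3$ and $A_2\neq\Fx$, then in $w'$ the points $p_1$ and $p_2$ are not joined by an arc made of at most four sides of $A_2$.
\end{itemize}
Indeed, in $w$ such an arc would close up with $e_2$ to form the whole boundary of the disk $A_2$, which would be a bigon or a square.

Suppose that $m=3$ and $t_1,t_3\leq t_2$. Then $f_1$ and $f_2$ lie in the floor of $A_2$. In $w'$ this floor is thus an arc from $p_1$ to $p_2$ with at most four sides, contrary to $(\dagger)$. So this does not happen. Since the profile contains $-1$ and its consecutive entries differ by at most one, up to reflection it is one of
\[
(-1),\quad(-1,-1),\quad(-1,0),\quad(-1,-1,0),\quad(0,-1,0),\quad(-1,0,1).
\]
In each case the floor of $F$ has the required form.

The side $e_i$ joins the floor of $A_i$ exactly when $t_i\geq0$. In the list, each such entry has a neighbor equal to $t_i-1$. So $e_i$ is appended, at $p_{i-1}$ or $p_i$, to an end of the old floor where the slope is $-1$. The other end of $e_i$ lies on $\partial\DD$ or, for $e_2$ in the last profile, on a side of slope $1$. Hence floors remain arcs, and appending the sides of slope $0$ preserves the required form.

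A side of slope $-1$ is appended only for the profile $(-1,0,1)$, where $A_3$ gains $e_3$. We must show that $f_2$ is then the only side of $A_3$ of slope $-1$ in $w'$. A second one would meet $f_2$ at a vertex $v$, and the face across it would have the same depth as $A_2$. Then $v$ lies on the floor of $A_2$ in $w'$. It is an end of this floor, since $f_2$ has slope $1$ as a side of $A_2$. The other end is $p_1$, where the floor starts with the side $f_1$ of slope $-1$, so the floor has at most three sides. Together with $f_2$ it forms an arc forbidden by $(\dagger)$.
\end{proof}

\subsection{Minimal cut paths}

The \emph{weight} of a cut path $\gamma$ with $a$ positive and $b$ negative crossings is $\wt(\gamma)=a\mu^++b\mu^-$.

\begin{definition}
Let $w$ be a non-elliptic web with boundary signs $S=(s_1,\dots,s_n)$. Choose a minimal cut path $\gamma_k$ ending in the gap to the left of the $k$th boundary point, and set $\gamma_{n+1}=\gamma_1$. The minimal cut path algorithm returns the pair $\mcpalg(w)=(S,J)$ determined by
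\begin{equation}
\label{eq:M}
\wt(\gamma_{k+1})-\wt(\gamma_k)=\mu(s_k,j_k),\qquad 1\leq k\leq n.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:M}
The pair $\mcpalg(w)$ exists, is admissible, and does not depend on the chosen paths. The state of a boundary point is the depth of the face on its right minus the depth of the face on its left.
\end{proposition}

\begin{proof}
Give a crossing of sign $s$ from a face $F$ to a face $F'$ the value $\mu(s,d(F')-d(F))$. The three crossings around a vertex have the same sign, and their changes of depth sum to zero. These changes are not all zero, since by Lemma \ref{lem:floor} two sides of slope $0$ never meet. So they are $1,0,-1$ in some order. By \eqref{eq:weights} and Lemma \ref{lem:potential}, the values are the increments of a $\Lambda$-valued function $\lambda$ on faces with $\lambda(\Fx)=0$.

Along a minimal cut path $\gamma$ ending in $F$, each crossing raises the depth by one, and so has value $\mu^+$ or $\mu^-$ according to its sign. Thus $\wt(\gamma)=\lambda(F)$. Walking clockwise past the $k$th boundary point is a crossing of sign $s_k$, so \eqref{eq:M} holds with $j_k$ equal to the change of depth. Summing \eqref{eq:M} over $k$ gives admissibility.
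\end{proof}

\subsection{Bijection between webs and closed paths}
\label{sec:bijection}

Let $F$ be an ear of a non-elliptic web $w$, with profile $(t_1,\dots,t_m)$. By Proposition \ref{prop:M} and Lemma \ref{lem:remove ear}, the pair $\mcpalg(w)$ has states $(-t_1,t_m)$ at the ends of the gap of $F$, the pair $\mcpalg(w\setminus F)$ has state $t_{i+1}-t_i$ at $p_i$, and the two pairs agree elsewhere. Comparing with \eqref{eq:top and bottom}, we obtain:
\begin{itemize}
\item[$(\ddagger)$] If the profile of $F$ is listed in a row of Table \ref{table:rules}, then the rule in that row, applied at the gap of $F$, takes $\mcpalg(w)$ to $\mcpalg(w\setminus F)$.
\end{itemize}

\begin{lemma}
\label{lem:forced}
Let $w$ be non-elliptic, and suppose that a rule applies to $\mcpalg(w)$ at a gap $I$. Then the face $F$ containing $I$ is an ear of the shape drawn by the rule, and the rule takes $\mcpalg(w)$ to $\mcpalg(w\setminus F)$.
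\end{lemma}

\begin{proof}
The top states $(j,j')$ of any rule satisfy $j\geq0\geq j'$. The sides of $F$ at the ends of $I$ have slopes $-j$ and $j'$, so both lie in the floor of $F$. Hence $F\neq\Fx$, and by Lemma \ref{lem:floor} the floor is an arc joining the ends of $I$. This arc and $I$ bound the disk $F$.

Each of the eight slope sequences allowed by Lemma \ref{lem:floor} is determined by its first entry, its last entry, and the parity of its length. For $F$ these entries are $-j$ and $j'$, and the length is even exactly when the signs at the ends of $I$ are equal. The sequence listed for the rule in Table \ref{table:rules} is one of the eight and has the same three data. So $F$ is an ear with this profile, and $(\ddagger)$ applies.
\end{proof}

\begin{lemma}
\label{lem:attach}
Suppose that a rule takes $(S,J)$ to $\mcpalg(w')$, where $w'$ is non-elliptic. Let $w$ be obtained from $w'$ by attaching the ear $F$ drawn by the rule. Then $w$ is non-elliptic and $\mcpalg(w)=(S,J)$.
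\end{lemma}

\begin{proof}
The least entry of the profile of $F$ is $-1$. By Lemma \ref{lem:remove ear} and Proposition \ref{prop:M}, its consecutive differences are the bottom states of the rule. So it is the sequence listed for the rule in Table \ref{table:rules}. In view of $(\ddagger)$, it remains to see that $w$ is non-elliptic.

By Lemma \ref{lem:remove ear}, this can fail only if $m=3$ and $A_2\neq\Fx$ is a bigon or a square. For the three $H$ rules, the sides $f_1,e_2,f_2$ of $A_2$ have slopes $(0,1,1)$, $(1,1,1)$, or $(1,1,0)$. But $A_2$ has a side of slope $-1$. So $A_2$ is a square, and this side meets both $f_1$ and $f_2$. One of those has slope $1$, which is impossible next to a side of slope $-1$.
\end{proof}

\begin{theorem}
\label{thm:bijection}
Every run of the growth algorithm on an admissible pair $(S,J)$ reaches the empty pair after finitely many steps. All runs produce the same web $\growalg(S,J)$, and this web is non-elliptic. The maps $\growalg$ and $\mcpalg$ are mutually inverse. In particular, only finitely many non-elliptic annular webs have a given sign string.
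\end{theorem}

\begin{proof}
By Lemma \ref{lem:some run}, some sequence of rules takes $(S,J)$ to the empty pair. Start from the empty web and apply Lemma \ref{lem:attach} to these rules in reverse order. This gives a non-elliptic web $w$ with $\mcpalg(w)=(S,J)$.

Now let $w$ be any non-elliptic web with $\mcpalg(w)=(S,J)$, and consider any run on $(S,J)$. By Lemmas \ref{lem:forced} and \ref{lem:remove ear}, each step cuts an ear off what remains of $w$, the new remainder is non-elliptic, and the current pair is its image under $\mcpalg$. Each step removes a face, so the run is finite. The last pair is admissible and no rule applies to it, so it is empty by Lemma \ref{lem:some run}. The last remainder then has no ear, so it is empty by Lemma \ref{lem:ear exists}. Hence the output of the run is $w$.

Thus $\growalg(S,J)$ is well defined and is the unique non-elliptic web which $\mcpalg$ sends to $(S,J)$. Since $\mcpalg$ takes values in admissible pairs by Proposition \ref{prop:M}, the two maps are mutually inverse.
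\end{proof}

\begin{example}
Take $S=(+,+,+)$ and $J=(-1,0,1)$, as in \cite[Section 3.5]{AKZ}. One run applies $Y_0$ at the gap containing $*$, then $H_0$, then $U_0$. The output is a bigon around $\times$ with two legs. One leg ends at the second boundary point, and the other forks to the third and first. The face inside the fork has depth $2$ and floor $(-1,-1)$. The two faces next to the bigon have depth $1$ and floor $(0,-1,0)$. Reading clockwise from $*$ gives the depths $2,1,1,2$, whose differences are $J$.
\end{example}

\begin{remark}
The one slope sequence of Lemma \ref{lem:floor} which is missing from Table \ref{table:rules} is $(0,-1,-1,0)$. It corresponds to top states $(0,0)$ with equal signs. Lemma \ref{lem:some run} shows that no rule is needed in that case.
\end{remark}

\begin{thebibliography}{BBC+26}

\bibitem[AF88]{AF}
R.~P. Anstee and M.~Farber, \emph{On bridged graphs and cop-win graphs}, J. Combin. Theory Ser. B \textbf{44} (1988), 22--28.

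\bibitem[AKZ25]{AKZ}
R.~Akhmechet, M.~Khovanov, and M.~Zhang, \emph{Annular $SL(2)$ and $SL(3)$ web algebras}, arXiv:2508.05605 (2025).

\bibitem[BBC+26]{BoEtAl}
M.~Bo, M.~Burns, J.~Chen, B.~Marsho, J.~Martin, J.~Mawn, B.~Mohren, H.~M. Russell, C.~Sales, and L.~Wong, \emph{Leading term strandings for webs}, arXiv:2608.27425 (2026).

\bibitem[BP06]{BP}
O.~Baues and N.~Peyerimhoff, \emph{Geodesics in non-positively curved plane tessellations}, Adv. Geom. \textbf{6} (2006), 243--263.

\bibitem[FKK13]{FKK}
B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem[J\'S06]{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski, \emph{Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{104} (2006), 1--85.

\bibitem[Kel11]{Kel}
M.~Keller, \emph{Curvature, geometry and spectral properties of planar graphs}, Discrete Comput. Geom. \textbf{46} (2011), 500--525.

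\bibitem[KK99]{KK}
M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem[Kup96]{Kup}
G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[MPT14]{MPT}
M.~Mackaay, W.~Pan, and D.~Tubbenhauer, \emph{The $\mathfrak{sl}_3$-web algebra}, Math. Z. \textbf{277} (2014), 401--479.

\bibitem[PPR09]{PPR}
T.~K. Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41.

\bibitem[Tym12]{Tym}
J.~Tymoczko, \emph{A simple bijection between standard $3\times n$ tableaux and irreducible webs for $\mathfrak{sl}_3$}, J. Algebraic Combin. \textbf{35} (2012), 611--632.

\end{thebibliography}

\end{document}
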